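\documentclass[envcountsame,runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd,xspace}
\usepackage[hidelinks]{hyperref}

\newcommand{\myparagraph}[1]{\vspace*{.3em}\noindent\textbf{#1}\;}
\newcommand{\APDR}{\texttt{AdjointPDR}\xspace}
\newcommand{\ADPDR}{\texttt{AdjointPDR}$^\downarrow$\xspace}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\up}[2]{\lceil #1\rceil_{#2}}
\newcommand{\hb}{\hat b}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}
\title{Termination of Adjoint Property Directed Reachability Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Termination of Adjoint PDR}
\institute{}
\maketitle

\begin{abstract}
The adjoint PDR algorithms of Kori et al.\ are known to terminate when the
answer is negative and their counterexample candidates come from finite sets.
We replace finiteness by an optimal condition, and then prove termination for
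both answers, with no condition on the candidates, for heuristics that round
frames up to a grid refined on demand. The theorem covers all countable
lattices and, once an idle action is added, all finite Markov decision
processes and turn-based stochastic games at every threshold. On Markov
decision processes, one such heuristic is worst-case optimal up to a constant
factor in the exponent.
\end{abstract}

\section{Introduction}\label{sec:intro}

\emph{Property directed reachability} (PDR)~\cite{Bradley11,EenMB11} verifies
safety by growing a chain of over-approximations, called \emph{frames}, and by
repairing it whenever a candidate counterexample proves spurious. Over a finite
lattice this process has to stop. Over the infinite lattices of quantitative
verification it need not.

Kori, Ascari, Bonchi, Bruni, Gori and Hasuo~\cite{KoriCAV23} introduced two PDR
algorithms, \APDR and \ADPDR, that check $\mu b\sqsubseteq p$ for a map $b$ on
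a complete lattice. Both leave choices to a \emph{heuristic}: the rules
(Candidate) and (Decide) pick \emph{obligations}, which describe potential
counterexamples, and the rule (Conflict) picks a \emph{lemma}, which
strengthens the frames.

\myparagraph{Termination in PDR.}
The termination theorem of~\cite[Sect.~3.3]{KoriCAV23} assumes that
$\mu b\not\sqsubseteq p$ and that, at each index of the algorithm, the
obligations range over a finite set. It gives no guarantee when
$\mu b\sqsubseteq p$. This is a real gap: we show that \texttt{hCoB} and
\texttt{hCo01}, the heuristics proposed there for Markov decision processes
(MDPs), diverge on a safe Markov chain with five states
(Proposition~\ref{prop:diverge}).

A heuristic can force termination by solving the problem on the side and
returning $\mu b$ as its lemma~\cite{KoriCAV22}. We ask instead whether
termination can come from the feedback loop of PDR itself, with lemmas that are
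computed from one application of $b$ and are never tested for being invariants.

\myparagraph{Our Results.}
We first determine what negative termination needs. The only obstruction is a
configuration of lemmas and obligations that we call a \emph{ladder}, and every
ladder whose lemmas lie above a common element other than $\bot$ does cause
divergence on some instance (Theorem~\ref{thm:ladder}). The theorem
of~\cite{KoriCAV23} is a special case.

Our main result (Theorem~\ref{thm:main}) treats both answers. It concerns
\emph{rounding} executions on $b\sqcup\mathit{id}$, a map with the same least
fixed point as $b$. Such an execution guesses each new frame by rounding the
image of the previous one up to a finite grid, and refines the grid only after
a guess has failed. Obligations are unrestricted, and another heuristic may be
used for any finite initial period.

The difficulty is that guesses are never taken back unless they are refuted.
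A guess may overshoot $\mu b$ and still be safe. The frames then head for a
different fixed point, which can move again at each refinement of the grid. We
show that an infinite execution must converge to an invariant that lies on none
of the grids (Theorem~\ref{thm:shape}). Termination follows for the maps that
admit no such limit, which we call \emph{tame}.

\myparagraph{Concrete Instances.}
On a countable lattice, suitable grids make every map tame
(Corollary~\ref{cor:countable}). The Bellman operator of a finite MDP or
turn-based stochastic game is tame as well (Theorem~\ref{thm:mdp}). So \ADPDR
decides the max reachability problem at every threshold, including the one
equal to the reachability probability. For MDPs with $\sigma$ states and
probabilities that are multiples of $1/q$, we give a heuristic that needs
$q^{O(\sigma)}$ steps at any fixed rational threshold, whereas every heuristic
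needs $q^{\Omega(\sigma)}$ steps in the worst case (Theorem~\ref{thm:bound}).
These are results about PDR; the problem itself is solvable by linear
programming~\cite{BaierK}.

\myparagraph{Related Work.}
LT-PDR~\cite{KoriCAV22} is guaranteed to terminate under chain conditions on
the lattice, which $[0,1]^S$ violates. The core loop of
PrIC3~\cite{BatzJKKMS20} always stops but may be inconclusive; completeness is
recovered by an outer loop that restarts it with a refined oracle. Kloos et
al.~\cite{Kloos13} prove that their version of PDR terminates on
downward-finite well-structured systems, and that it can diverge on other
well-structured systems.

The idea of obtaining completeness from an increasing family of finite
languages is due to Jhala and McMillan~\cite{JhalaM06}; see also Terauchi and
Unno~\cite{TerauchiU15}, and Cimatti et al.~\cite{CimattiGMT14} for PDR over a
predicate abstraction. Jhala and McMillan search the current language for a
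refutation of a whole spurious counterexample, whereas a rounding execution
inspects a single candidate per step. Rounding to a grid is the abstraction map
of abstract interpretation~\cite{Cousot77}. Recovering exact probabilities from
value iteration by rounding is classical~\cite{ChatterjeeH08}. Rational
search~\cite{BauerMCSV17} and optimistic value iteration~\cite{HartmannsK20}
also guess from the iterates, but they verify each guess and discard it on
failure, so the target of their iteration never moves.

\myparagraph{Structure of the paper.}
Section~\ref{sec:prelim} recalls the algorithms. Section~\ref{sec:ladder} deals
with negative answers, Section~\ref{sec:round} with rounding, and
Section~\ref{sec:mdp} with MDPs. The appendices contain the proofs.

\section{Preliminaries and Notation}\label{sec:prelim}

Throughout, $(L,\sqsubseteq)$ is a complete lattice, $b\colon L\to L$ is
monotone and $\omega$-continuous, and $p\in L$. Thus
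$\mu b=\bigsqcup_j b^j(\bot)$. We exclude the trivial case $p=\top$. The
instance $(b,p)$ is \emph{positive} if $\mu b\sqsubseteq p$ and \emph{negative}
otherwise. For a negative instance, $N$ denotes the least number with
$b^N(\bot)\not\sqsubseteq p$. An element $x$ is \emph{safe} if
$b^j(x)\sqsubseteq p$ for all $j\ge0$, and $w$ is a \emph{safe invariant} if
$b(w)\sqsubseteq w\sqsubseteq p$. Safe elements form a lower set, which
contains all safe invariants. We write $x^\downarrow$ for
$\{x'\mid x'\sqsubseteq x\}$.

A state of \ADPDR with \emph{index} $(n,k)$, where $1\le k\le n$, consists of
frames $x_0,\dots,x_{n-1}\in L$ and obligations $Y_k,\dots,Y_{n-1}$, which are
lower sets of $L$. The rules are in Fig.~\ref{fig:alg}. Compared
with~\cite{KoriCAV23}, we omit a constant dummy frame, which shifts the indices
by one, and the forced last step before the answer false. Every execution of
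\APDR for an adjunction $f\dashv g$ and an initial element $i$ is an execution
of Fig.~\ref{fig:alg} for $b=f\sqcup i$, with obligations of the form
$y^\downarrow$. Our results therefore apply to both algorithms.

\begin{figure}[t]
\small
\hrule\smallskip
Start with $x_0=\bot$, $x_1=\top$ and index $(2,2)$.
Return \emph{true} as soon as $x_{j+1}\sqsubseteq x_j$ for some $j$.
Return \emph{false} as soon as $k=1$ and $b(\bot)\notin Y_1$.
Otherwise apply the rule whose guard holds.
\begin{description}
\item[(Unfold)] $k=n$ and $x_{n-1}\sqsubseteq p$. Put $x_n:=\top$ and increment
$n$ and $k$.
\item[(Candidate)] $k=n$ and $x_{n-1}\not\sqsubseteq p$. Choose $Y_{n-1}$ with
$p\in Y_{n-1}$ and $x_{n-1}\notin Y_{n-1}$. Decrement $k$.
\item[(Decide)] $k<n$ and $b(x_{k-1})\notin Y_k$. Choose
$Y_{k-1}\supseteq\{x\mid b(x)\in Y_k\}$ with $x_{k-1}\notin Y_{k-1}$. Decrement
$k$.
\item[(Conflict)] $k<n$ and $b(x_{k-1})\in Y_k$. Choose a lemma $z\in Y_k$ with
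$b(x_{k-1}\sqcap z)\sqsubseteq z$. Put $x_j:=x_j\sqcap z$ for all $j\le k$,
discard $Y_k$ and increment $k$.
\end{description}
\hrule
\caption{The algorithm \ADPDR of~\cite{KoriCAV23} on the instance $(b,p)$.}
\label{fig:alg}
\end{figure}

An \emph{execution} is a maximal sequence of steps. A \emph{conflict at level
$k$} is an application of (Conflict) at an index $(n,k)$. \emph{Round $n$}
consists of the steps taken while there are $n$ frames. We rely on the
following facts.

\begin{proposition}[{\cite[Sects.~3 and~4.1]{KoriCAV23}}]\label{prop:inv}
The answers of the algorithm are correct, some rule can be applied until an
answer is returned, and no state is visited twice. Every reachable state
satisfies:
\begin{description}
\item[(P)] $x_0=\bot$, $x_{n-2}\sqsubseteq p$, and
$x_j\sqcup b(x_j)\sqsubseteq x_{j+1}$ for all $j\le n-2$;
\item[(N)] for all $j\in[k,n-1]$ we have $x_j\notin Y_j$, and $Y_j$ contains
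every $x$ such that $b^{n-1-j}(x)\sqsubseteq p$.
\end{description}
\end{proposition}

Thus the frames form a strictly increasing chain until true is returned. A
conflict at level $k$ strictly lowers $x_k$, and every obligation contains all
safe elements. On a negative instance, (P) gives $n\le N+1$, and (N) shows that
false is returned only when $n=N+1$. Since states are not repeated, a heuristic
that keeps a counter can still be read as a function of the state, as
in~\cite{KoriCAV23}.

\section{Negative Termination via Ladders}\label{sec:ladder}

On a negative instance the number of frames is bounded, so an infinite
execution must repair some frame infinitely often. The next definition records
the trace that this leaves.

\begin{definition}[ladder]
Let $Z\subseteq L$ and let $\cY$ be a family of lower sets. A \emph{ladder} in
$(Z,\cY)$ is an infinite sequence of pairs $(z^t,Y^t)\in Z\times\cY$ such that
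\[
z^t\in Y^t\qquad\text{and}\qquad z^0\sqcap\dots\sqcap z^{t-1}\notin Y^t
\qquad\text{for all }t\ge0,
\]
where the empty meet is $\top$.
\end{definition}

Given an execution, let $Z_{n,k}$ and $\cY_{n,k}$ collect the lemmas $z$ and
the obligations $Y_k$ of its conflicts with index $(n,k)$.

\begin{theorem}[Negative termination]\label{thm:ladder}
\begin{enumerate}
\item If the instance is negative and no pair $(Z_{n,k},\cY_{n,k})$ has a
ladder, then the execution returns false.
\item Suppose that $(Z,\cY)$ has a ladder and that all elements of $Z$ lie
above some $i\ne\bot$. Then some negative instance with $b(\bot)=i$ has an
infinite execution whose lemmas are in $Z$ and whose obligations are in $\cY$.
\end{enumerate}
\end{theorem}

The assumption on $i$ loses nothing, since every lemma lies above $b(\bot)$ and
$b(\bot)\neq\bot$ in a negative instance. So, among conditions on the sets from
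which a heuristic draws its choices, absence of ladders is the weakest one that
ensures negative termination.

\begin{corollary}\label{cor:ladder}
The pair $(Z,\cY)$ has no ladder if the finite meets of $Z$, or the finite
intersections of $\cY$, contain no infinite strictly descending chain. The same
conclusion holds if $Z$ or $\cY$ is well-quasi-ordered.
\end{corollary}

The theorem of~\cite{KoriCAV23} is the case in which all $\cY_{n,k}$ are finite.

\section{Recovering Positive Termination with Rounding}\label{sec:round}

The map $\hb=b\sqcup\mathit{id}$ has the same iterates from $\bot$ as $b$, and
the same safe invariants. Hence $(\hb,p)$ and $(b,p)$ have the same answer and
the same $N$. The passage is also available in \APDR, because $f\dashv g$
implies $f\sqcup\mathit{id}\dashv g\sqcap\mathit{id}$. In this section we
therefore assume that $b$ is \emph{inflationary}: $x\sqsubseteq b(x)$ for all
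$x$.

\subsection{Rounding Executions}

Fix \emph{grids} $A_0\subseteq A_1\subseteq\cdots$, that is, finite subsets of
$L$ that contain $\bot$ and $\top$ and are closed under meets. Put
$A=\bigcup_mA_m$ and assume $b(A)\subseteq A$. Let $\up{x}{m}$ be the least
element of $A_m$ above $x$.

\begin{definition}[rounding execution]\label{def:round}
An execution is \emph{rounding} if, from some state on whose frames all lie in
$A$, it maintains a counter $m\in\Nat$ according to the following rules. The
counter changes only as stated in \emph{(R2)}. In a conflict at level $k$ we
write $u=b(x_{k-1})$.
\begin{description}
\item[(R1)] If $x_k=\top$ and $\up{u}{m}\in Y_k$, the conflict is a \emph{hit},
and the lemma is $\up{u}{m}$.
\item[(R2)] Any other conflict is a \emph{miss}. The counter may first be
increased. Then the lemma is either $u$ or $\up{u}{m}$; the latter is allowed
only if $\up{u}{m}\in Y_k$ and $\up{u}{m}\sqsubseteq x_k$.
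\item[(R3)] If $m$ stays bounded, the lemma differs from $\up{u}{m}$ only
finitely often.
\end{description}
\end{definition}

These lemmas are legal, since they lie in $Y_k$ and above $u$. Nothing is asked
of (Candidate) and (Decide). The simplest rounding heuristic takes one line:
\emph{increase $m$ until $\up{u}{m}$ is in $Y_k$ and below $x_k$, and return
$\up{u}{m}$}. The search ends because $u\in A$.

\subsection{Termination}

\begin{definition}[tame map]
A \emph{rounded chain} is a sequence $\xi_0,\xi_1,\dots$ with $\xi_0\in A$ and
\[
\xi_j\in\bigl\{\,b(\xi_{j-1}),\ \up{b(\xi_{j-1})}{m_j}\,\bigr\}
\qquad(j\ge1)
\]
for some $m_1\le m_2\le\cdots$. The map $b$ is \emph{tame} if the supremum of
every rounded chain is in $A$.
\end{definition}

Tameness mentions neither $p$ nor the algorithm. The next theorem, which does
not assume it, explains its role.

\begin{theorem}[Infinite executions]\label{thm:shape}
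If a rounding execution is infinite, then some rounded chain has as its
supremum a safe invariant that lies below no safe invariant in $A$.
\end{theorem}

The proof has two parts. First, frames become safe one at a time from the
bottom, and their final values form a rounded chain. Second, suppose that the
frame just below the pending obligations lies under a safe invariant $w$ of the
current grid. Then one sweep of conflicts pulls all frames under $w$, however
wrong they were, and no guess fails afterwards.

\begin{theorem}[Termination]\label{thm:main}
On a negative instance, every rounding execution returns false. If $b$ is tame,
then on a positive instance every rounding execution returns true.
\end{theorem}

\begin{corollary}\label{cor:countable}
Every countable complete lattice has grids with $A=L$. For such grids, all
rounding executions terminate, for every inflationary $\omega$-continuous $b$
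and every $p$.
\end{corollary}

For instance, the lower sets of a countable well-quasi-order form a countable
lattice. So the corollary applies to coverability in every countable
well-structured transition system, downward-finite or not.

In Theorem~\ref{thm:main}, tameness cannot be replaced by the assumption
$\mu b\in A$.

\begin{example}\label{ex:nontame}
Let $L=[0,1]$, $A=L\cap\mathbb{Q}$ and $A_0=\{0,\frac12,1\}$. Take rationals
$r_{-1}=\frac14<r_0=\frac12<r_1<\cdots$ converging to an irrational
$p<1$. Let $b$ be $\frac14$ on $[0,\frac14]$, $r_{j+1}$ on $(r_{j-1},r_j]$ for
$j\ge0$, $p$ at $p$, and $1$ on $(p,1]$. Then $\mu b=\frac14$. An execution
that rounds from the start with $m=0$ sets $x_1=\frac12$. This frame is safe
and is never repaired. To return true, the execution would need a rational
fixed point in $[\frac12,p]$, and there is none.
\end{example}

Answering every miss with the exact image keeps the repair work quadratic.

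\begin{proposition}\label{prop:count}
Suppose that an execution obeys \emph{(R1)} from the start and chooses the
lemma $u$ in every miss. Then it takes at most $n^2+3n$ steps while it has at
most $n$ frames.
\end{proposition}

\section{Instantiating Rounding for MDPs}\label{sec:mdp}

An MDP has a finite set $S$ of states, an initial state $s_\iota$ and, for each
state $s$, a finite non-empty set of actions $\alpha$, each with a distribution
$\delta(s,\alpha)$ on $S$. Given bad states $\beta\subseteq S$ and a threshold
$\lambda\in[0,1)$, the \emph{max reachability problem} is the instance $(b,p)$
on $L=[0,1]^S$ in which $p(s_\iota)=\lambda$, $p(s)=1$ for $s\ne s_\iota$, and
\[
b(x)(s)=\begin{cases}1&\text{if }s\in\beta,\\
\max_\alpha\ \delta(s,\alpha)\cdot x&\text{otherwise}\end{cases}
\]
(see~\cite{BaierK}). Here $\delta(s,\alpha)\cdot x$ stands for
$\sum_{s'}\delta(s,\alpha)(s')\,x(s')$. Replacing $\max$ by $\min$ at some
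states gives a \emph{turn-based stochastic game}. For an MDP, $\hb$ is the
operator of the same MDP with an idle action added at every state.

\subsection{Termination at Every Threshold}

Let $K$ be the subfield of $\mathbb{R}$ generated by the transition
probabilities; in practice $K=\mathbb{Q}$. Let $G_0\subseteq G_1\subseteq\cdots$
be any finite sets that contain $0$ and $1$ and whose union is $K\cap[0,1]$.
Put $A_m=G_m^S$.

\begin{theorem}\label{thm:mdp}
For every MDP and every turn-based stochastic game, $\hb$ is tame. Hence, for
every real threshold, every rounding execution on $(\hb,p)$ terminates with the
correct answer.
\end{theorem}

The idea is to apply to the limit of a rounded chain a $K$-linear functional
that vanishes on $K$. If the limit had a value outside $K$, a maximum principle
would produce a set of states that the optimal actions cannot leave. On such a
set, rounding can raise the largest value only once.

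\subsection{The Number of Steps}

Let $\sigma=|S|\geq2$, and let $F_Q$ be the set of fractions in $[0,1]$ with
denominator at most $Q$. Logarithms are in base $2$. For rational MDPs we
define the heuristic \texttt{hCoR} as follows. It uses
\[
G_m=F_{Q_m},\qquad Q_m=2^{(2\sigma)^m},
\]
starts with $m=0$ and obeys (R1). In a miss it returns $u$, and it increments
$m$ if $n\ge\log Q_m$. It needs no information on the size of the
probabilities.

\begin{theorem}\label{thm:bound}
Let $q\ge2$ be an integer.
\begin{enumerate}
\item Suppose that all probabilities of the MDP are multiples of $1/q$ and that
$\lambda$ has denominator $r$. For any choice of obligations, \texttt{hCoR}
terminates on $(\hb,p)$ within $q^{O(\sigma)}\log^2(2r)$ steps, with an
absolute implied constant. On a negative instance it takes at most
$(N+1)(N+4)$ steps.
\item For every $\sigma\ge2$ there is a Markov chain of this kind, with
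$\lambda=\frac12$, on which every execution on $(b,p)$ or $(\hb,p)$ takes more
than $q^{\sigma-1}/2$ steps.
\end{enumerate}
\end{theorem}

For comparison, the negative termination proof for MDPs in~\cite{KoriCAV23}
counts sequences of schedulers, and so yields a bound exponential in $N$.

\subsection{Divergence without Rounding or without Idling}\label{sec:div}

Let $M(c_1,c_2)$ be the Markov chain with initial state $s_0$, states
$s_1,s_2$, a bad absorbing state $t$ and a harmless absorbing state $o$. From
$s_0$ it moves to $s_1$ or $s_2$ with probability $\frac12$ each. From $s_i$,
for $i=1,2$, it stays with probability $\frac12$, moves to $t$ with probability
$c_i$, and otherwise moves to $o$. The probability of reaching $t$ is
$c_1+c_2$.

The heuristics \texttt{hCoB} and \texttt{hCo01} of~\cite{KoriCAV23}, recalled
in Appendix~\ref{app:div}, fail here even far from the critical threshold.

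\begin{proposition}\label{prop:diverge}
Let $0<2c\le\lambda<\frac12$. On the positive instance given by $M(c,c)$ and
$\lambda$, both \texttt{hCoB} and \texttt{hCo01} diverge, whether they are run
on $b$ or on $\hb$.
\end{proposition}

It is natural to hope that Theorem~\ref{thm:mdp} also holds for $b$ in place of
$\hb$. It does not.

\begin{proposition}\label{prop:idle}
For $M(\frac16,\frac13)$, $\lambda=\frac12$ and $G_m=F_{m+2}$, there is an
infinite execution on $(b,p)$ that obeys \emph{(R1)--(R3)} from the start.
\end{proposition}

\myparagraph{Summary.}
Rounding together with an idle action makes \ADPDR a decision procedure for
max reachability. Since Definition~\ref{def:round} allows a finite initial
period, on rational inputs it can also serve as a fallback for \texttt{hCoB} or
\texttt{hCo01}, without a restart. We do not claim that tameness is necessary
for termination, we have not optimised the constant in the exponent of
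Theorem~\ref{thm:bound}, and we have not run experiments.

\appendix

\section{Proofs of Section~\ref{sec:ladder}}

\begin{proof}[of Theorem~\ref{thm:ladder}]
1. Suppose that the execution is infinite. As $n\le N+1$, the number $n$ is
eventually constant. The rules (Candidate) and (Decide) decrease $k$, so there
are infinitely many conflicts, and infinitely many of them share an index
$(n,k)$. Let $z^t$ and $Y^t$ be the lemma and the obligation of the $t$-th of
these. Then $z^t\in Y^t$. Just before that conflict,
$x_k\sqsubseteq z^0\sqcap\dots\sqcap z^{t-1}$, and $x_k\notin Y^t$ by (N).
Since $Y^t$ is a lower set, it does not contain the meet. We have found a
ladder, a contradiction. So the execution is finite, and its answer is correct.

2. Let $(z^t,Y^t)_t$ be a ladder. Put $p=i$, $b(\bot)=i$, and $b(x)=\top$ for
$x\ne\bot$. Then $b=f\sqcup i$, where the map $f$ fixes $\bot$ and sends
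everything else to $\top$; this $f$ preserves all joins. Every $Y^t$ contains
$p$, because $p\sqsubseteq z^t$. As $\top\notin Y^0$, we get
$\mu b=\top\not\sqsubseteq p$.

Consider the state of index $(2,2)$ with $x_1=z^0\sqcap\dots\sqcap z^{t-1}$,
which for $t=0$ is the initial state. Since $x_1\notin Y^t$ and $p\in Y^t$, the
rule (Candidate) applies and may choose $Y^t$. Since $b(\bot)\in Y^t$, the rule
(Conflict) follows, and it may choose $z^t$. This leads to the same kind of
state for $t+1$. True is never returned, because $x_1\sqsupseteq i\neq\bot$.
\qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:ladder}]
Given a ladder, put $w^t=z^0\sqcap\dots\sqcap z^t$. Then
$w^t\in Y^0\cap\dots\cap Y^t$ and $w^t\notin Y^{t+1}$. Hence both the elements
$w^t$ and the sets $Y^0\cap\dots\cap Y^t$ decrease strictly. It follows that no
$s<t$ satisfy $z^s\sqsubseteq z^t$ or $Y^s\subseteq Y^t$.
\qed
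\end{proof}

\section{Proofs of Section~\ref{sec:round}}

We call \emph{rounding part} the portion of an execution in which (R1) and (R2)
are in force. The two lemmas below do not use (R3).

\begin{lemma}\label{lem:basic}
In the rounding part, a conflict at level $k$ replaces $x_k$ by the lemma and
changes no other frame. All frames stay in $A$. If $x_j$ is safe, then $j<k$
and $x_j$ never changes again.
\end{lemma}
\begin{proof}
By inflationarity, (P), (R1) and (R2), the lemma $z$ satisfies
$x_{k-1}\sqsubseteq u\sqsubseteq z\sqsubseteq x_k$. This gives the first claim.
The second follows from $b(A)\subseteq A$. A safe frame belongs to every
obligation, so (N) forces $j<k$ for as long as $x_j$ is safe. In particular, no
conflict at level $j$ can occur.
\qed
\end{proof}

\begin{lemma}[Capture]\label{lem:capture}
Suppose that, in a state of the rounding part with index $(n,k)$ and counter
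$m$, we have $x_{k-1}\sqsubseteq w$ for a safe invariant $w\in A_m$. Then,
until it returns true, the execution performs $n-k$ conflicts and then repeats
the sequence \emph{(Unfold)}, \emph{(Candidate)}, hit. All these lemmas lie
below $w$, and the execution is finite.
\end{lemma}
\begin{proof}
The instance is positive, so false is not returned. Let $k<n$. Then
$u\sqsubseteq b(w)\sqsubseteq w\in Y_k$, so (Conflict) applies. The lemma is
$u$ or $\up{u}{m'}$ for some $m'\ge m$, and both lie below $w$. So the
hypothesis holds again at index $(n,k+1)$.

When $k=n$, we have $x_{n-1}\sqsubseteq w\sqsubseteq p$. Thus (Unfold) appends
$\top$, and (Candidate) follows. The next step is a conflict, and it is a hit,
because the rounding of $u$ lies below $w$ and hence in the obligation. The
hypothesis then holds at index $(n+1,n+1)$. Hits do not change the counter, so
the frames produced by this repetition lie in one finite grid. They cannot
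increase strictly forever.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:shape}]
Consider an infinite rounding execution.

\emph{Step 1: each level has finitely many conflicts.}
Otherwise, let $k$ be the least level with infinitely many. By
Lemma~\ref{lem:basic}, $x_{k-1}$ is eventually a constant element of $A$, and
so is $u=b(x_{k-1})$. Since $\up{u}{m}=u$ for large $m$, only finitely many
lemmas are available at level $k$ from then on. But each conflict at level $k$
strictly lowers $x_k$ and sets it to the lemma, a contradiction.

An infinite execution with bounded $n$ would have infinitely many conflicts at
some level. Hence $n\to\infty$, and each frame $x_j$ reaches a final value
$\xi_j$. By (P), $b^d(x_j)\sqsubseteq x_{j+d}\sqsubseteq p$ whenever
$j+d\le n-2$. So every $\xi_j$ is safe.

\emph{Step 2: the counter is unbounded.}
Otherwise, by (R3), all lemmas eventually lie in one grid $A_m$. Then
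$\xi_j\in A_m$ for all large $j$, although the $\xi_j$ increase strictly.

\emph{Step 3: the final values form a rounded chain.}
Let $j_0$ be the number of frames when the rounding part begins, and let
$j\ge j_0$. The frame $x_j$ is created as $\top$, which is not safe. So there
is a last conflict at level $j$. Let $t_j$ be its time, and let $m_j$ be the
counter just after it.

At time $t_j$ we have $x_{j-1}\sqsubseteq\xi_j$, so $x_{j-1}$ is safe. By
Lemma~\ref{lem:basic} it already equals $\xi_{j-1}$. Therefore
\[
\xi_j\in\bigl\{\,b(\xi_{j-1}),\ \up{b(\xi_{j-1})}{m_j}\,\bigr\},
\]
and $t_{j-1}<t_j$ for $j>j_0$. Consequently the $m_j$ are non-decreasing, and
they are unbounded by Step~2. Thus $\xi_{j_0-1},\xi_{j_0},\dots$ is a rounded
chain. Its supremum $\xi$ lies below $p$, and
$b(\xi)=\bigsqcup_jb(\xi_j)\sqsubseteq\xi$ by continuity.

\emph{Step 4.}
Suppose that $\xi\sqsubseteq w$ for a safe invariant $w\in A$. Choose $j\ge j_0$
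with $w\in A_{m_j}$. Just after time $t_j$ we have $k=j+1$ and
$x_{k-1}=\xi_j\sqsubseteq w$. By Lemma~\ref{lem:capture} the execution is
finite, a contradiction.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:shape}, an infinite rounding execution yields a safe
invariant $\xi\notin A$ that is the supremum of a rounded chain. This is
impossible if the instance is negative, and also if $b$ is tame. Finite
executions answer correctly by Proposition~\ref{prop:inv}.
\qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:countable}]
Enumerate $L$ as $e_0,e_1,\dots$ and let $A_m$ consist of the meets of all
subsets of $\{\bot,e_0,\dots,e_m\}$. When $A=L$, every map is tame.
\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:count}]
Let $C_k$ be the number of conflicts at level $k$. At most one of them is a
hit. A miss sets $x_k$ to $b(x_{k-1})$ and lowers it strictly. So any two
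misses at level $k$ are separated by a conflict at level $k-1$. This gives
$C_1\le2$. For $k\ge2$, the first conflict at level $k-1$ precedes all
conflicts at level $k$, so there are at most $C_{k-1}$ misses at level $k$.
By induction, $C_k\le k+1$.

There are thus at most $n(n+1)/2$ conflicts. Each (Candidate) or (Decide) adds
an obligation and each conflict removes one, so these two rules are applied at
most $n(n+1)/2+n$ times in total. Finally, (Unfold) is applied fewer than $n$
times.
\qed
\end{proof}

\section{Proofs of Section~\ref{sec:mdp}}

\subsection{Proof of Theorem~\ref{thm:mdp}: Tameness}

Since $K$ is a field, $\hb(A)\subseteq A$. Let $(\xi_j)_j$ be a rounded chain
for $\hb$. It is increasing; let $\xi$ be its limit. By continuity,
$b(\xi)\le\xi$. We must show that $\xi$ takes its values in $K$.

\begin{lemma}\label{lem:plateau}
Let $\emptyset\neq T\subseteq S$ and $M_j=\max_{s\in T}\xi_j(s)$. Suppose that,
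for all large $j$, we have $b(\xi_j)(s)\le M_j$ for every $s\in T$. Then
$\max_{s\in T}\xi(s)\in K$.
\end{lemma}
\begin{proof}
For large $j$, the maximum of $\hb(\xi_j)$ on $T$ is exactly $M_j$. So
$M_{j+1}$ is either $M_j$ or the least element of $G_{m_{j+1}}$ above $M_j$.
Once the second case has occurred, the value belongs to all later grids and
cannot change again. Hence the sequence $(M_j)_j$, which lies in $K$, is
eventually constant.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:mdp}]
Suppose that $I=\{s\mid\xi(s)\notin K\}$ is non-empty. It is disjoint from
$\beta$, where $\xi$ equals $1$.

Let $s\in I$. If $b(\xi)(s)<\xi(s)$, then
$b(\xi_j)(s)\le b(\xi)(s)<\xi_j(s)$ for large $j$, which contradicts
Lemma~\ref{lem:plateau} for $T=\{s\}$. So $b(\xi)(s)=\xi(s)$. Call an action
$\alpha$ at $s$ \emph{tight} if
\begin{equation}\label{eq:tight}
\xi(s)=\sum_{s'}\delta(s,\alpha)(s')\,\xi(s').
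\end{equation}
There are finitely many actions and $\xi_j\to\xi$. Hence, for large $j$, the
maximum or minimum that defines $b(\xi_j)(s)$ is attained at a tight action.

Consider the $K$-vector space spanned by $1$ and the numbers $\xi(s)$, for
$s\in S$. As $I\ne\emptyset$, it has a $K$-linear functional $\varphi$, with
values in $K\subseteq\mathbb{R}$, such that $\varphi(1)=0$ and
$\varphi(\xi(s))=1$ for some $s$. Let $T_0$ be the set of states that maximise
$\varphi(\xi(s))$. The maximum is positive and $\varphi$ vanishes on $K$, so
$T_0\subseteq I$. Let $T$ be the set of states that maximise $\xi(s)$ within
$T_0$.

Take $s\in T$ and a tight action $\alpha$ at $s$. Applying $\varphi$
to~\eqref{eq:tight} expresses $\varphi(\xi(s))$ as an average of the values
$\varphi(\xi(s'))$. So the support of $\delta(s,\alpha)$ lies in $T_0$. Now
\eqref{eq:tight} itself shows that the support lies in $T$.

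It follows that $b(\xi_j)(s)\le\max_{s'\in T}\xi_j(s')$ for all $s\in T$ and
all large $j$. By Lemma~\ref{lem:plateau}, $\xi(s)\in K$ for $s\in T$, which
contradicts $T\subseteq I$. So $\hb$ is tame, and Theorem~\ref{thm:main}
applies.
\qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bound}: The Number of Steps}

Put $D=q^\sigma$ and $\tau(E)=1+\sigma D\lceil\log E\rceil$ for $E\ge2$. For
$a\in[0,1]^S$, let $\bar a=\sup_j\hb^j(a)$. This is the least $w\ge a$ with
$b(w)\le w$, and $a$ is safe for $\hb$ exactly when $\bar a\le p$. The next
lemma adapts the usual estimates for value iteration
(cf.~\cite{ChatterjeeH08,HaddadM18}) to an arbitrary starting point.

\begin{lemma}\label{lem:closure}
\begin{enumerate}
\item If the entries of $a$ have a common denominator $e$, then those of
$\bar a$ have a common denominator at most $eD$.
\item If $j\ge\tau(E)$, then $\bar a(s)-\hb^j(a)(s)<1/E$ for all $s$.
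\end{enumerate}
\end{lemma}
\begin{proof}
Let $w=\bar a$, $W=\beta\cup\{s\mid w(s)=a(s)\}$ and $V=S\setminus W$. Call an
action $\alpha$ at $s\in V$ \emph{optimal} if $\delta(s,\alpha)\cdot w=w(s)$.

Let $U\subseteq V$ be the set of states from which $W$ cannot be reached using
optimal actions. Suppose that $U\neq\emptyset$, and obtain $w'$ from $w$ by
subtracting a small $\varepsilon>0$ on $U$. Then $w'\ge a$. At a state
$s\in U$, an optimal action has its support in $U$, so it gives $w'$ the value
$w(s)-\varepsilon$. Any other action gives at most this value, if $\varepsilon$
is small. Outside $U$ we have $b(w')\le b(w)\le w=w'$. So $b(w')\le w'$, which
contradicts the minimality of $w$. Hence $U=\emptyset$.

At each $s\in V$, fix an optimal action that starts a shortest such path to
$W$. Let $P$ be the resulting $V\times V$ matrix of transition probabilities.
From every state of $V$, these actions reach $W$ within $\sigma$ steps with
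probability at least $1/D$. So the row sums of $P^\sigma$ are at most $1-1/D$.

1. On $W$, the entries of $w$ are multiples of $1/e$. Hence the restriction
$w_V$ solves $q(\mathrm{Id}-P)w_V=v$, where the matrix is integral and the
entries of $v$ are multiples of $1/e$. Since $P\ge0$ has spectral radius less
than $1$,
\[
\det(\mathrm{Id}-P)=\exp\Bigl(-\sum_{i\ge1}\operatorname{tr}(P^i)/i\Bigr)
\in(0,1].
\]
So $d=\det(q(\mathrm{Id}-P))$ is an integer in $[1,D]$. By Cramer's rule, $edw$
is integral.

2. For $j\ge1$, the error $\varepsilon_j=w-\hb^j(a)\geq 0$ vanishes on $W$ and
satisfies $\varepsilon_{j+1}\le P\varepsilon_j$ on $V$. Thus
$\varepsilon_{1+\sigma i}\le(1-1/D)^i$ at every state. Take
$i=D\lceil\log E\rceil$ and use $(1-1/D)^D<\frac12$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:bound}.1]
By Proposition~\ref{prop:count}, it suffices to bound the number of frames by
$D^{O(1)}\log(2r)$. Note that $\sigma\le D$.

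On a negative instance, Lemma~\ref{lem:closure}.1 for $a=\bot$ gives
$\mu b(s_\iota)\ge\lambda+1/(rD)$. So $N\le\tau(rD)$ by
Lemma~\ref{lem:closure}.2. Together with $n\le N+1$, this proves both claims.

Now let the instance be positive. Let $\ell$ be the least number with
$Q_\ell\ge q$, and put $Q=Q_\ell$. Then $Q\le D^2$ and $D\le Q^\sigma$. Each
$a\in A_\ell$ has a common denominator at most $Q^\sigma$. As
$Q_{\ell+1}=Q^{2\sigma}$, Lemma~\ref{lem:closure}.1 yields
\begin{equation}\label{eq:jump}
\bar a\in A_{\ell+1}\qquad\text{for all }a\in A_\ell.
\end{equation}
We follow the execution through three phases. If it returns during one of them,
the bound for that phase applies.

\emph{Phase 1: until the counter reaches $\ell+1$.}
A completed round without a miss consists of (Candidate), a hit and (Unfold).
It adds a frame in $A_\ell$ and changes no other. Since $|F_Q|\le Q^2+1$, a
strictly increasing chain in $A_\ell$ has at most $H=\sigma Q^2+1$ elements. So
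any $H+1$ consecutive completed rounds contain a miss. Once $n\ge\log Q$, every
miss of this phase increments the counter. The phase therefore ends with at
most
\[
n_1=\log Q+2+(\ell+1)(H+1)\le D^{O(1)}
\]
frames. At that moment every frame has the form $\hb^i(a)$ with $a\in A_\ell$,
because hits produce elements of $A_\ell$ and misses apply $\hb$ to a frame.
By~\eqref{eq:jump}, $\bar x_j\in A_{\ell+1}$ for all $j$.

\emph{Phase 2: until capture.}
Let $x_g$ be the last safe frame at the end of Phase~1; it exists because
$\bot$ is safe. Then $w=\bar x_g$ is a safe invariant in $A_{\ell+1}$, and
$x_g$ never changes again. Put $E=rQ^{2\sigma}$. We claim that a state with
$k=g+1$ is reached with at most $n_2=n_1+\tau(E)$ frames.

If $g=n-1$, then $k=g+1$ already, by Lemma~\ref{lem:basic}. Otherwise $x_{g+1}$
is not safe, and $\bar x_{g+1}\in A_{\ell+1}$ gives
$\bar x_{g+1}(s_\iota)\ge\lambda+1/E$. By Lemma~\ref{lem:closure}.2,
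$\hb^{\tau(E)}(x_{g+1})\not\le p$. By (P), the frame $x_{g+1}$ must change
before $n$ reaches $g+3+\tau(E)$. Only a conflict at level $g+1$ can change it.
As $g+2\le n_1$, the claim follows.

\emph{Phase 3: convergence.}
Lemma~\ref{lem:capture} now applies to $w$. After the initial run of conflicts
that it describes, the counter has its final value $m$. The rule for
increments ensures $\log Q_m\le2\sigma n_2$. Every frame $x_j$ with $j\ge n_2$
is produced by a hit, so it lies in $A_m$. It also satisfies
$\hb^{j-g}(x_g)\le x_j\le w$. Distinct elements of $F_{Q_m}$ differ by at least
$1/Q_m^2$. By Lemma~\ref{lem:closure}.2, $x_j=w$ for all
$j\ge n_2+\tau(Q_m^2)$. So true is returned with at most
\[
n_2+\tau(Q_m^2)+2\ \le\ n_2+4\sigma^2Dn_2+3\ \le\ D^{O(1)}\log(2r)
\]
frames.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:bound}.2]
We use a standard slowly converging chain (cf.~\cite{HaddadM18}). Its states
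are $t_0,\dots,t_{\sigma-1}$, where $t_0$ is initial and $t_{\sigma-1}$ is bad
and absorbing. From any other $t_i$ it moves to $t_{i+1}$ with probability
$1/q$, and to $t_0$ otherwise. The bad state is reached almost surely, so the
instance is negative.

Reaching the bad state takes $\sigma-1$ consecutive forward moves. A union
bound over their starting time gives $b^j(\bot)(t_0)\le jq^{1-\sigma}$. Hence
$N>q^{\sigma-1}/2$. An execution that returns has $N+1$ frames, so it has
applied (Unfold) $N-1$ times and (Candidate) at least once.
\qed
\end{proof}

\subsection{Proofs of Section~\ref{sec:div}: Divergence}\label{app:div}

The heuristics \texttt{hCoB} and \texttt{hCo01} choose $p^\downarrow$ in
(Candidate). In (Decide) they choose the preimage of $Y_k$ under the operator
of a scheduler that takes $x_{k-1}$ out of $Y_k$. Each obligation thus has the
form $\{x\mid\sum_s\rho_sx(s)\le\rho\}$.

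In (Conflict), both consider the generators of the obligation that lie above
$u$. A generator is an element of the obligation, and it has at most one entry
outside $\{0,1\}$. If there is no such generator, both return $u$. Otherwise
both take the meet of these generators at the states with $\rho_s\ne0$. At the
remaining states, \texttt{hCoB} takes $u(s)$, while \texttt{hCo01} takes $0$ if
$u(s)=0$ and $1$ otherwise.

In both proofs below, all frames other than $\bot$ and $\top$ equal $1$ at $t$
and $0$ at $o$. We write them as triples of values at $s_0,s_1,s_2$, so that
\[
b(v_0,v_1,v_2)=\Bigl(\frac{v_1+v_2}{2},\ \frac{v_1}{2}+c_1,\
\frac{v_2}{2}+c_2\Bigr).
\]

\begin{proof}[of Proposition~\ref{prop:diverge}]
Let $a_j=b^j(\bot)(s_1)=b^j(\bot)(s_2)$. Then $0=a_1<a_2<\cdots<2c\le\lambda$.
Say that a frame \emph{has value $a$} if it equals $a$ at both $s_1$ and $s_2$.
If $x\le p$ has value $a_j$ with $j\geq1$, then $b(x)$ and $\hb(x)$ lie below
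$p$ and have value $a_{j+1}$. So the following argument is the same for both
maps.

For the obligation $p^\downarrow$, the lemma of \texttt{hCoB} agrees with $u$
outside $s_0$. By induction, every round consists of (Candidate), (Conflict)
and (Unfold), and $x_j$ has value $a_j$. No two frames ever coincide.

For \texttt{hCo01}, rounds $2$ and $3$ give $x_1$ the value $0$ and $x_2$ the
value $1$. Assume that, at the start of round $n\ge4$, the frame $x_j$ has
value $a_j$ for $j\le n-3$ and $x_{n-2}$ has value $1$. After (Candidate), the
rule (Decide) chooses $\{v\mid v_1+v_2\le2\lambda\}$. The idle action is not an
option at $s_0$, since $x_{n-2}\le p$. Now $u$ has value $a_{n-2}>0$, so a
conflict occurs. A generator above $u$ would equal $1$ at $s_1$ or at $s_2$,
which is impossible as $2\lambda<1$. Hence the lemma is $u$, and $x_{n-2}$ gets
value $a_{n-2}$. The next conflict has obligation $p^\downarrow$ and gives
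$x_{n-1}$ the value $1$. Then (Unfold) restores the assumption. Again, no two
frames ever coincide.
\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:idle}]
Choose obligations as above. Start with $m=0$. In every miss, increment $m$ and
return $u$. Put
\[
\varepsilon_j=\tfrac13\,2^{1-j},\qquad
y_j=\bigl(\tfrac12,\ \tfrac13+\varepsilon_j,\ \tfrac23-\varepsilon_j\bigr),
\qquad\text{so that}\quad b(y_j)=y_{j+1}.
\]
Rounds $2$, $3$ and $4$ each have a single conflict, which is a hit. They
produce $x_1=(0,0,0)$, $x_2=(0,\frac12,\frac12)$ and $x_3=(\frac12,\frac12,1)$.
Thus the following holds for $j=3$:
\begin{quote}
At the start of round $j+2$, the grid is $F_{j-1}$, the frame $x_j$ is the
rounding of $y_j$, the frame $x_{j-1}$ agrees with $y_{j-1}$ at $s_1$ and
$s_2$, and $x_i(s_2)=y_i(s_2)$ for $2\le i<j$.
\end{quote}
Assume it for some $j\ge3$. An element of $F_{j-1}$ that is greater than
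$\frac13$ is at least
\begin{equation}\label{eq:gap}
\frac13+\frac1{3(j-1)}\ \ge\ \frac13+\varepsilon_{j-1}.
\end{equation}
So $x_j(s_1)+x_j(s_2)>1$, and (Candidate) is followed by (Decide), which
chooses $\{v\mid v_1+v_2\le1\}$. This set contains $b(x_{j-1})=y_j$. A miss
therefore sets $x_j=y_j$ and changes the grid to $F_j$.

The next conflict is a hit, whose lemma is the rounding of $y_{j+1}$ to $F_j$.
By~\eqref{eq:gap} with $j+1$ in place of $j$, this lemma lies above $y_j$, so
$x_j$ is not lowered. Neither lemma lowers an earlier frame at $s_2$. After
(Unfold), the assumption holds for $j+1$.

The frames from $x_1$ on, apart from a final $\top$, increase strictly at
$s_2$, so true is never returned. The counter is unbounded, so (R3) holds.
\qed
\end{proof}

\end{document}
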